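# Barrier-independent hysteresis in spinor BECs with a spin-selective weak link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a weak link acting on one component of a coherently coupled ring condensate can produce magnetic hysteresis in both components. We prove that the underlying multistability survives every repulsive link of this kind. In the 2D Gross-Pitaevskii ring, metastable states exist for all winding numbers up to a velocity independent of the height, width and shape of the link. For thin rings we give this velocity explicitly. At weak linear coupling $\nu$ it tends to $[2\nu/M(1+\pi/\sqrt{27})]^{1/2}$, and this constant is optimal for phase locking. It is approached by graded links. A steep, nearly opaque link excludes all metastable states without domain walls above $2\sqrt{\nu/M}$.

## I. INTRODUCTION

A ring condensate threaded by a synthetic magnetic field [1] remembers its history when several winding numbers are local energy minima at the same flux [2]. In scalar condensates this hysteresis has been measured [3] and calculated [4,5]. It depends strongly on the weak link, and the loops shrink as the barrier grows.

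Linear coupling between two spin components adds domain walls of the relative phase [6,7]. Persistent currents and phase slips in such rings were studied in Refs. [8,9], and recently with barriers acting equally on both components [10]. Related walls occur in two-band superconductors [11,12].

The closest work is that of Jia *et al.* [13], who placed a Gaussian link in one component only. Their simulations, at a few values of the coupling, show domain walls carrying both components through hysteresis loops. They also show scalar loops disappearing as the link is widened. They give no bound on the spinor loops and leave stationary walls at the link for later work. Existence theorems for permanent currents, such as Ref. [14], treat a fixed geometry and do not give uniformity in a barrier.

In this work we bound the spinor loops from below for all links at once. The mechanism is that the unobstructed component carries the current past the link. We prove the bound for the 2D Hamiltonian of Ref. [13] with a perpendicular field, and find the optimal constant for phase locking in thin rings. To our knowledge both results are new.

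Section II presents the model. Section III treats 2D rings and then thin rings. Section IV summarizes the results and their limits.

## II. MODEL

We set $\hbar=M=1$ and, in 2D, also the radial trap frequency $\omega=1$. The free energy $F=E-\mu N$ of $\psi=(\psi_\uparrow,\psi_\downarrow)$ is

$$
F=\int\Big[\tfrac12|D\psi|^2+(V-\mu)|\psi|^2+W|\psi_\uparrow|^2+\frac g2\sum_\sigma|\psi_\sigma|^4-2\nu\,\mathrm{Re}\,\psi_\uparrow^*\psi_\downarrow\Big].\tag{1}
$$

Here $g,\nu>0$, $V=(r-R)^2/2$ and $D=\nabla-i\mathbf A$. In the symmetric gauge $\mathbf A=(fr/R^2)\mathbf e_\theta$, where $f$ counts the flux quanta inside $r=R$. The link $W\ge0$ is **any** bounded measurable function.

A state is *metastable* if it is a local minimizer of $E$ at fixed $N$. We construct such states by minimizing over a closed set and showing that all minimizers lie in its interior. Minimizing sequences are precompact, so the conservation laws make the set of minimizers orbitally stable [15].

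In 2D we fix $\mu>1/2$ and take $R$ large. The symbol $C$ denotes constants depending only on $g,\nu,\mu$, and $\|\cdot\|$ is the $L^2$ norm.

### A. Zero-field states

Let $a=(a_\uparrow,a_\downarrow)$ be the positive minimizer of $F$ at $f=0$, with free energy $F_0$. Its particle number $N$ is kept fixed as the field varies. Call $|r-R|<3+\sqrt{2\mu+2\nu}$ the *band*. Uniformly in $W$,

$$
a_\sigma\le Ce^{-|r-R|},\qquad a_\downarrow\ge1/C\ \text{ in the band}.\tag{2}
$$

For the upper bound, the maximum principle gives $ga_\sigma^2\le\mu+\nu$. Outside the band $\nabla^2(a_\uparrow+a_\downarrow)\ge9(a_\uparrow+a_\downarrow)$, and comparison with the Bessel function $I_0$ on discs gives the decay.

For the lower bound, note that $(-\frac12\nabla^2+V-\mu+ga_\downarrow^2)a_\downarrow>0$. Take a large fixed disc centered on $r=R$. The lowest Dirichlet eigenvalue of $-\frac12\nabla^2+V$ there is close to $1/2<\mu$, so small multiples of its eigenfunction are subsolutions. As the multiple grows from zero to a fixed value, it cannot touch $a_\downarrow$. This proves Eq. (2), which also shows that $N$ is of order $R$.

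Following the splitting of Lassoued and Mironescu [16], write $\psi_\sigma=a_\sigma u_\sigma$, abbreviated $\psi=au$. Testing the equation for $a_\sigma$ with $a_\sigma|u_\sigma|^2$ gives

$$
\begin{aligned}
\mathcal E[u]&\equiv F-F_0=Q[u]+\frac g2\sum_\sigma\int a_\sigma^4(1-|u_\sigma|^2)^2,\\
Q[u]&=\int\Big[\tfrac12|aDu|^2+\nu a_\uparrow a_\downarrow|u_\uparrow-u_\downarrow|^2\Big].
\end{aligned}\tag{3}
$$

The same calculation shows that $Q$ equals Eq. (1) with $\frac g2|\psi_\sigma|^4$ replaced by $ga_\sigma^2|\psi_\sigma|^2$. Hence

$$
\int(V-\mu-\nu)|au|^2\le Q[u].\tag{4}
$$

### B. Flux quantization

To ignore vortices in the dilute tails, we use the arc length $s=R\theta$ and the radial average

$$
U(s)=\frac12\int_{R-1}^{R+1}u_\downarrow\,dr=|U|e^{i\chi(s)} .
$$

This function belongs to $H^1$. When it has no zeros, its degree $m$ defines the winding number of the state. The canonical angular momenta are $L_\sigma=\mathrm{Im}\int\psi_\sigma^*\partial_\theta\psi_\sigma$, and the populations are $N_\sigma$.

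## III. HYSTERESIS LOOPS

### A. Hysteresis in 2D rings

**Result 1.** *There is $v_1>0$, depending only on $g,\nu,\mu$, with the following property. For every link $W$, integer $m$ and flux $f$ such that*

$$
v\equiv(1+|m|+|f|)/R\le v_1,
$$

*there is a metastable state with $N$ particles and winding number $m$. Both components follow the same phase: on every sector $|s-s_0|<1$, $r>R/2$,*

$$
\int|\psi_\sigma-a_\sigma e^{i\chi}|^2\le Cv^2.\tag{5}
$$

*Let $G\le C\int W e^{-2|r-R|}$ be the increase of $F_0$ caused by the link. If $\lambda=v+\sqrt{G/R}$ is small enough, then for both components*

$$
|L_\sigma/N_\sigma-m|\le CRv\,\lambda.\tag{6}
$$

Thus a number of branches proportional to $R$ coexist, whatever the link. For the Gaussian link of Ref. [13], $G$ stays bounded as $R$ grows, so both components have quantized plateaus.

#### 1. Preliminary estimates

Consider any state with $N$ particles, $\mathcal E\le CRv^2$ and $|U|\ge1/2$. Let $\rho(r)$ rise linearly from $0$ at $R/4$ to $1$ at $R/2$, and be constant elsewhere. Define

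$$
w=\rho u,\qquad p=\rho e^{i\chi}(1,1),\qquad q=w-p .
$$

Equation (4) gives $\int V|\psi|^2\le CR$, so the region $r<R/2$ holds at most $C/R$ particles. Using $|\nabla\rho|\le4/R$, $v\ge1/R$ and Eq. (2), we obtain

$$
\mathcal E[w]\le\mathcal E[u]+Cv^2.\tag{7}
$$

Let $e(s)$ be the energy $\mathcal E[w]$ per unit $s$. In the band, $e$ controls $\partial_ru_\downarrow$, $D_su_\downarrow$ and $1-|u_\downarrow|$ in $L^2(dr)$, and $|\mathbf A|\le Cv$. The radial Poincaré inequality therefore gives

$$
(|U|-1)^2+|U'|^2\le C(e+v^2),\qquad \int_{\rm band}|aq|^2dr\le Ce.\tag{8}
$$

For $q_\uparrow$ we used the coupling term of $Q$ and $a_\uparrow^2\le Ca_\uparrow a_\downarrow$. The first inequality does not require $|U|\ge1/2$. With that condition it also bounds $\chi'^2$.

Now put

$$
z(s)=e+v^2+\int(1+V)|aq|^2\,\frac{r\,dr}{R},\qquad
\langle z\rangle=\int_{-\pi R}^{\pi R}e^{-\gamma|s|}z\,ds,
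$$

with $0\le\gamma\le1/4$. Apply Eq. (4) to $e^{-\gamma|s|/2}q$. Differentiating the weight adds at most $4\gamma^2e^{-\gamma|s|}|aq|^2$ to the integrand, which $V-\mu-\nu$ absorbs outside the band. Inside the band we use Eq. (8). Since $|aDp|^2$ per unit $s$ is at most $C(\chi'^2+v^2)$,

$$
\langle z\rangle\le C\langle e+v^2\rangle.\tag{9}
$$

In particular, $\int z\,ds\le CRv^2$.

We also need to correct trial states. Suppose a state vanishes for $r<R/4$, has energy at most $CRv^2$, and has $N+O(\Delta)$ particles with $\Delta\le CRv$. Multiply it by $1+\tau h(r)$, where $h=\min\{1,(|r-R|-1)_+\}$. This leaves $U$ unchanged. For small $v$, Eqs. (2) and (3) place at least $R/C$ particles where $h=1$, so some $|\tau|\le C\Delta/R$ restores $N$.

We may also add a uniform phase gradient $\kappa$ along $s$, with $|\kappa|\le C\Delta/R$. By the Cauchy-Schwarz inequality, the two corrections cost at most

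$$
C\big[Rv(|\tau|+|\kappa|)+R(\tau^2+\kappa^2)\big]\le Cv\Delta.\tag{10}
$$

#### 2. Metastable states

Minimize $\mathcal E$ at fixed $N$ among states with $|U|\ge1/2$ and winding number $m$. Weak convergence in the energy space implies strong convergence in $L^2\cap L^4$ and uniform convergence of $U$, so a minimizer exists. The trial state $\rho e^{im\theta}(1,1)$, with its norm corrected, gives $\mathcal E\le CRv^2$.

This energy grows with $R$ and could pay for many phase slips. We show that it cannot concentrate near an arbitrary point, which we take as $s=0$.

For $0<l<R$, let $\eta(s)$ equal $1$ on $|s|\le l$ and fall linearly to $0$ at $|s|=l+1$. Consider the competitor

$$
e^{ik(s)}(w-\eta q),\qquad k'=\kappa-\chi'\,\mathbf 1_{|s|<l},
$$

where the constant $\kappa$ makes $k$ periodic. It has winding number $m$ and $|U|\ge1/2$. With $Z=\int_{|s|<l+1}z$, both $R|\kappa|$ and its error in particle number are bounded by

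$$
\Delta=C\big(\sqrt{(l+1)Z}+Z\big)\le CRv .
$$

Apart from the corrections (10), its energy per unit $s$ is at most $Cv^2$ on $|s|<l$, at most $Cz$ on $l<|s|<l+1$, and equal to $e$ elsewhere. Minimality and Eq. (7) imply, for $0<\gamma\le1/4$,

$$
\int_{|s|<l}e\le C\int_{l<|s|<l+1}z+C(\gamma+v)Z+\frac{C(l+1)v^2}{\gamma}.
$$

We now use a weighted form of Widman's hole-filling argument [17]. Multiply by $\gamma e^{-\gamma l}$ and integrate over $0<l<R$. The left side is at least $\langle e\rangle-CRv^2e^{-\gamma R}$. With Eq. (9),

$$
\langle e\rangle\le C(\gamma+v)\langle e\rangle+Cv^2/\gamma^2 .
$$

Fix $\gamma$ and $v_1$ so that $C(\gamma+v_1)\le1/2$. Then $\int_{|s|<1}z\le Cv^2$, which contains Eq. (5).

Equation (8) and the 1D Sobolev inequality now give $\big||U|-1\big|\le Cv$ everywhere. For small $v_1$ the constraint is inactive, so the minimizer is metastable.

#### 3. Angular momentum and field ramps

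Let $(c,c)$ be the zero-field ground state without a link. By Eq. (3) it is unique, hence radial. Using it as a trial state gives $G\le\int Wc^2$. Equation (3) about this state, and Eq. (4) applied to $a/c-1$, give

$$
\|a_\sigma-c\|^2+\|r^{-1}\partial_\theta a_\sigma\|^2\le CG .
$$

Replacing $u$ by $w$ changes $L_\sigma$ by $O(Rv)$. For either component, integration by parts yields

$$
\mathrm{Im}\!\int a^2w^*\partial_\theta w=\int a^2\rho^2\partial_\theta\chi+\mathrm{Im}\!\int q^*\big[a^2\partial_\theta w+\partial_\theta(a^2p)\big].
$$

We have $\|raq\|\le CR^{3/2}v$ and $\|a\nabla w\|+\|a\nabla p\|\le CR^{1/2}v$, so the last term is $O(R^2v\lambda)$. Since $\int\chi'^2ds\le CRv^2$, the first term equals $m\int c^2\rho^2$ within the same error. Finally $N_\sigma=\int c^2\rho^2+O(R\lambda)$. This proves Eq. (6) and completes Result 1. ∎

The derivation of Eq. (6) did not use minimality, so it also applies in real time. Start from one of these states and vary $f(t)$. For a solution that is continuous in the energy space and obeys the energy balance,

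$$
|\dot{\mathcal E}|\le\|\dot{\mathbf A}\psi\|\sqrt{2\mathcal E}\le C|\dot f|\sqrt{\mathcal E/R}
$$

as long as $\mathcal E\le R$. Hence $\mathcal E\le CK^2/R$, where $K=1+|m|+|f(0)|+\int|\dot f|\,dt$.

If $K/\sqrt R$ is small, Eq. (8) keeps $|U|>1/2$. The winding number is then conserved, and Eq. (6) holds with $v=K/R$ at any ramp speed.

### B. Hysteresis in thin rings

We now take Eq. (1) on a circle of radius $R$, with $V=0$, $D=\partial_x-if/R$ and the 1D interaction strength $g$. Auxiliary symbols are defined anew. Let

$$
n=\frac{N}{4\pi R},\qquad \bar v=\frac{m-f}{R},\qquad \ell_\nu=\frac1{2\sqrt\nu}.
$$

Consider states whose components have no zeros, with relative phase $\varphi$. We call such a state *wall-free* if $|\varphi|<\pi$ everywhere, and *locked* if $|\varphi|<\pi/2$ everywhere. In either case the two winding numbers agree.

#### 1. Phase-locked currents

For $\varepsilon=\nu/(gn)<1$, define $\delta=\min\{5\varepsilon/2,(1-\varepsilon)/5\}$, $\alpha=1-\varepsilon-\delta$, and

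$$
v_0^2=\frac{2\nu}{1+\pi/\sqrt{27}},\qquad
v_*^2=\min\Big\{\alpha^{5/2}v_0^2,\ \tfrac12\alpha^2\delta\,gn\Big\}.\tag{11}
$$

**Result 2.** *For every $R$ and every link $W$, there is a locked metastable state with winding number $m$ whenever $|m-f|<Rv_*$. The current of each component has the sign of $m-f$ at every point.*

If $Rv_*>1/2$, neighboring branches therefore coexist over at least $2Rv_*-1$ flux quanta. For $\varepsilon\le2/27$ we have $v_*=(1-7\varepsilon/2)^{5/4}v_0$. As another example, $\varepsilon=0.1$ gives $v_*=0.216\sqrt{gn}$, so a thin ring of radius $25/\sqrt{gn}$ has at least ten coexisting branches.

To prove the result, write

$$
\psi_\downarrow=be^{i\vartheta},\qquad \psi_\uparrow=\zeta e^{i\vartheta},\qquad \zeta=X+iY=ae^{i\varphi}.
$$

Minimize $E$ at fixed $N$ and fixed winding $m$ of $\vartheta$, subject to $b^2\ge\alpha n$ and $X\ge0$. This set is nonempty and weakly closed in $H^1$, so a minimizer exists. We show in four steps that neither inequality is saturated.

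*Stationary equations.* Put $v_\downarrow=\vartheta'-f/R$, whose mean is $\bar v$. Put also $\Pi=\zeta'+iv_\downarrow\zeta$ and $j=\mathrm{Im}\,\zeta^*\Pi$, the current of $\psi_\uparrow$. The norm can be varied admissibly in both directions, by scaling $\zeta$ or, if $\zeta\equiv0$, by changing $b$ where $b^2>\alpha n$. Thus there is a multiplier $\mu$ such that

$$
\begin{aligned}
-\tfrac12(\Pi'+iv_\downarrow\Pi)+(W+ga^2-\mu)\zeta&=\nu b+\Lambda_1,\\
-\tfrac12b''+(\tfrac12v_\downarrow^2+gb^2-\mu)b&=\nu X+\Lambda_2,\\
j+b^2v_\downarrow&=J .
\end{aligned}\tag{12}
$$

Here $J$ is constant, and $\Lambda_1,\Lambda_2\ge0$ are measures supported on $\{X=0\}$ and $\{b^2=\alpha n\}$.

The function $\Pi$ has bounded variation. An atom of $\Lambda_1$ of weight $\Lambda$ would make $X'=\mathrm{Re}\,\Pi+v_\downarrow Y$ jump by $-2\Lambda(1+Y^2/b^2)$, which is impossible at a minimum of $X$. So $\Pi$, $j$, $v_\downarrow$ and $\zeta'$ are continuous. Moreover,

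$$
j'=2Y(\nu b+\Lambda_1),\qquad \varphi'=\frac j{a^2}-\frac{J-j}{b^2}\quad\text{where }a>0.\tag{13}
$$

*Currents.* By complex conjugation we may assume $J\ge0$. On a maximal interval where $j<0$, the phase $\varphi$ strictly decreases, so this interval is not the whole ring. By Eq. (13), $j$ can only rise and then fall there. This is incompatible with $j=0$ at both ends. The reverse argument excludes $j>J$.

On each component of $\{a>0\}$ we have $\int j/a^2\le\int v_\downarrow$. For the whole ring this follows from periodicity. Otherwise $j\ge0$ vanishes at the ends. There are then points arbitrarily near the left end with $\varphi\ge0$, and near the right end with $\varphi\le0$, and we integrate $\varphi'$ between them.

Let $n_+=\beta n\ge n$ be the largest value of $a^2$ or $b^2$. The means of $j$ and $J-j$ are each at most $n_+\bar v$, so

$$
0\le j\le J\le2n_+\bar v.\tag{14}
$$

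*Densities.* Since $X\Lambda_1=0$, Eq. (12) gives $\frac14(a^2)''\ge(ga^2-\mu)a^2-\nu ab$. Also, $\Lambda_2$ vanishes near points where $b^2=n_+$. The maximum principle, applied to whichever density attains $n_+$, gives

$$
gn_+\le\mu+\nu.\tag{15}
$$

Dividing the equation for $b$ by $b$ and averaging gives

$$
\mu\le\tfrac12\overline{v_\downarrow^2}+g\overline{b^2}\le\beta\bar v^2/\alpha+2gn .
$$

Hence $\beta-\varepsilon\le2+\beta\alpha\delta/2$, and $\beta<4$.

Write $\min b^2=Sn_+$, so that $S\ge\alpha/\beta$. At this minimum Eq. (12) requires $\mu\le gb^2+v_\downarrow^2/2$. With Eqs. (14) and (15),

$$
P(S)\equiv S^2[\beta(1-S)-\varepsilon]\le\frac{2\bar v^2}{gn}<\alpha^2\delta .
$$

The function $P$ has no local minimum for $S>0$. Further, $P(\alpha)\ge\alpha^2\delta$, and

$$
P(\alpha/\beta)=\alpha^2(\beta-1+\delta)/\beta^2\ge\alpha^2\delta
$$

because $\delta(\beta+1)\le1$. Thus $S$ cannot lie in $[\alpha/\beta,\alpha]$. We conclude that $b^2>\alpha n_+$, and the density constraint is inactive.

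*Relative phase.* The link determines the unknown amplitude $a(x)$. We eliminate it by maximizing over all its possible values:

$$
\Gamma(p)=\sup_{0<t\le1}\Big[\frac{1-p}{t}-\frac p{t^3}\Big]_+=
\begin{cases}
\dfrac{2(1-p)^{3/2}}{3\sqrt{3p}},&0<p\le\frac14,\\[2mm]
(1-2p)_+,&\frac14\le p\le1.
\end{cases}
$$

For $p<1/2$ the maximizer is $T(p)=\min\{1,\sqrt{3p/(1-p)}\}$. Substituting $p=\sin^2y$ in the first range gives

$$
I=\int_0^1\Gamma\,dp=\frac4{3\sqrt3}\int_0^{\pi/6}\cos^4y\,dy+\frac1{16}=\frac14\Big(1+\frac\pi{\sqrt{27}}\Big),
$$

so $v_0^2=\nu/(2I)$.

Suppose $Y(x_0)>0$. Since $j$ is periodic, $Y$ has a first zero $x_1>x_0$. The current increases strictly up to $x_1$, so $j(x_1)>0$. Consequently $a(x_1)>0$ and $\varphi(x_1)=0$. On this interval $dj\ge2\nu ab\sin\varphi\,dx$. With $t=a/\sqrt{n_+}\le1$ and $b^2\ge\alpha n_+$,

$$
\begin{aligned}
1-\cos\varphi(x_0)&\le\frac1{2\nu}\int\Big[\frac{J-j}{ab^3}-\frac j{a^3b}\Big]_+dj\\
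&\le\frac1{2\nu n_+^2\alpha^{3/2}}\int\Big[\frac{J-\alpha j}{t}-\frac{\alpha j}{t^3}\Big]_+dj\\
&\le\frac{IJ^2}{2\nu n_+^2\alpha^{5/2}}\le\frac{\bar v^2}{\alpha^{5/2}v_0^2}<1.
\end{aligned}\tag{16}
$$

For $Y(x_0)<0$ we integrate to the left instead. Therefore $X\ge c_0a$ everywhere, with $c_0>0$.

If $X(x_0)=0$, then $X'(x_0)=0$, and this inequality forces $\zeta=\zeta'=\Pi=0$ at $x_0$. Equation (12) gives $(\mathrm{Re}\,\Pi)'\le-\nu b(x_0)$ nearby. Then $X<0$ just to the right of $x_0$, a contradiction. Both constraints are thus inactive.

Finally, let $\bar v>0$, so that $J>0$. At a zero of $j\ge0$ we would have $\varphi=0$ and $j''=2\nu ab\varphi'<0$, which is impossible. The value $j=J$ is excluded in the same way. ∎

#### 2. Graded links and domain walls

Consider links $W=gn[1-t(x)^2]$. The profile $0<t\le1$ is continuous, is fixed on the scale $\ell_\nu$, and equals $1$ outside a bounded interval.

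**Result 3.** *Fix $\bar v\ell_\nu$.*

*(a) If $\bar v>v_0\simeq0.558/\ell_\nu$, there is a profile that admits no locked metastable state of mean velocity $\bar v$ once $gn/\nu$ and $R/\ell_\nu$ are large.*

*(b) If $\bar v>1/\ell_\nu$, the same holds with "locked" replaced by "wall-free".*

Since $v_*/v_0\to1$ as $\varepsilon\to0$, part (a) shows that the constant in $v_0$ cannot be improved.

*The limiting equations.* Use units with $\nu=n=1$, and suppose wall-free metastable states exist along a sequence $g,R\to\infty$. The proofs of Eqs. (14) and (15) apply with $\Lambda_1=\Lambda_2=0$, because $\sin\varphi$ still has the sign of $\varphi$.

The second variation of $F$ is nonnegative in directions that preserve $N$ to first order. Perturb $\psi_\downarrow$ by $e^{imx/R}$, with a constant phase chosen to meet this condition. This gives $\mu\le6g+\bar v^2/2$. Along a subsequence, $\mu/g\to\mu_0\in[1,6]$, and the densities and currents are bounded.

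Around any sequence of points, rescale lengths by $g^{-1/2}$ and gauge away the flux locally. Along a subsequence, each component converges to a bounded solution of

$$
-\tfrac12\Psi''+(|\Psi|^2-K)\Psi=0,
$$

where $K=\mu_0$ for spin down and $K=\mu_0-1+t^2$, now a constant, for spin up. The limit carries no current, so it is real up to a constant phase. Boundedness implies $\Psi^2\le K$.

Perturb this component by $i\eta$, with $\eta$ real and compactly supported. Subtracting a multiple of $\psi$ to preserve $N$ changes the second variation by $O(1/N)$, against a leading term of order $\sqrt g$. Therefore

$$
\int\big[\tfrac12\eta'^2+(\Psi^2-K)\eta^2\big]\ge0 .
$$

Every nonzero attractive potential binds in 1D, so $\Psi^2\equiv K$. The points were arbitrary, and normalization fixes $\mu_0=1$. Hence $a\to t$ and $b\to1$ uniformly.

Both $j/a^2$ and $(J-j)/b^2$ have mean $\bar v$, so $J\to2\bar v$. By the Arzelà-Ascoli theorem, Eq. (13) yields a solution on the line of

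$$
\varphi'=(1+t^{-2})j-J,\qquad j'=2t\sin\varphi,\qquad J=2\bar v.\tag{17}
$$

It has $0\le j\le J$ and $|\varphi|\le\pi$, or $|\varphi|\le\pi/2$ if the states were locked. It remains to choose profiles for which no such solution exists.

In both cases take $t=t_0\ll1$ on $[-1,-t_0]$, joined continuously to the rest of the profile. At some point of this interval $\varphi'\le4\pi$, so $j\le t_0^2(4\pi+J)$ there. Integrating $j'$ then gives $j(0)=O(t_0)$.

*Part (a).* Since $IJ^2/2>1$, there is $p_0\in(0,\frac12)$ with $(J^2/2)\int_{p_0}^{1/2}\Gamma=1$. On $x\ge0$, define $p(x)$, $\varphi_1\in(0,\pi/2]$ and the profile by

$$
1-\cos\varphi_1=\frac{J^2}2\int_p^{1/2}\Gamma,\qquad Jp'=2T(p)\sin\varphi_1,\qquad p(0)=p_0,\qquad t=T(p).\tag{18}
$$

The function $p$ increases toward $1/2$, so $t=1$ beyond a finite distance. Differentiation shows that $(\varphi_1,Jp)$ solves Eq. (17), with $\varphi_1(0)=\pi/2$.

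For a solution with $|\varphi|\le\pi/2$, the differences $d_1=\varphi_1-\varphi$ and $d_2=Jp-j$ obey

$$
d_1'=(1+t^{-2})d_2,\qquad d_2'=2t(\sin\varphi_1-\sin\varphi).
$$

We have $d_1(0)\ge0$, and $d_2(0)>0$ for small $t_0$. The sine increases on $[-\pi/2,\pi/2]$, so $d_2$ never decreases and $d_1$ grows without bound. This contradicts $d_1\le\pi$.

*Part (b).* Take $t=1$ on $x\ge0$. There $\varphi''=4\sin\varphi$, and $\frac12\varphi'^2+4\cos\varphi$ is constant. For $\bar v>2$ and small $t_0$ we have $|\varphi'(0)|=2\bar v-O(t_0)>4$. The constant then exceeds $4$, so $|\varphi'|$ is bounded away from zero and $\varphi$ leaves $[-\pi,\pi]$. ∎

Equation (17) also gives the stationary wall attached to a steep link below this threshold. For $t_0\to0$ and $x>0$ it has the solution

$$
\varphi=4\arctan e^{-(x-x_0)/\ell_\nu},\qquad \sin\frac{\varphi(0)}2=\bar v\,\ell_\nu.\tag{19}
$$

This is the Ferrell-Prange profile of a long Josephson junction [18]. Gurevich and Vinokur found the analogous edge soliton in two-band wires [11]. On this branch, locking is lost at $\bar v\ell_\nu=1/\sqrt2$, and the center of the wall reaches the link at $\bar v\ell_\nu=1$. The graded link (18) destroys locking earlier, just above $\bar v\ell_\nu\simeq0.558$.

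## IV. CONCLUSIONS

In a large 2D spinor ring with $\mu>\hbar\omega/2$, no repulsive potential acting on one component can remove the multistability that produces hysteresis. The number of coexisting branches, and the flux range over which they coexist, grow linearly with the radius, uniformly in the link. In thin rings with $\nu<gn$, Eq. (11) gives an explicit range in which both components share the winding number and the direction of flow. Its weak-coupling limit, $v_0\simeq0.558\,\hbar/(M\ell_\nu)$, is optimal for phase locking.

We have not evaluated the 2D constant $v_1$, so Result 1 does not certify the particular radius simulated in Ref. [13]. We also do not determine which state is reached after a branch ends, or treat in-plane fields. Since a branch can remain metastable after it unlocks, the smallest switching velocity over all links remains open.
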